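\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{The rancher has positive speed in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the random walk that avoids its past convex hull has positive lim inf speed in every dimension $d\ge2$, for every step length distribution with finite mean. This was known for unit steps in the plane. We also show that the planar lim inf speed is at least $1/36$ of the mean step length, and that the planar path with unit steps has width at least $n^{3/5-o(1)}$ with high probability. In particular, its fluctuations are not diffusive.
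\end{abstract}

\section{Introduction}

Fix $d\ge2$, and let $\rho,\rho_1,\rho_2,\ldots$ be i.i.d.\ positive random variables. Starting from $x_0=0\in\R^d$, set
$$x_{n+1}=x_n+\rho_{n+1}u_{n+1}.$$
Given the past, $u_{n+1}$ is uniform among the unit vectors that do not point from $x_n$ into the interior of the convex hull $R_n$ of $x_0,\ldots,x_n$. The length $\rho_{n+1}$ is independent of the past and of $u_{n+1}$. Angel, Benjamini and Vir\'ag \cite{ABV} introduced this walk with $\rho\equiv1$. They called it the {\bf rancher}, and called $R_n$ the ranch.

The main theorem of \cite{ABV} says that the planar rancher with unit steps has positive lim sup speed. Zerner \cite{Z} replaced lim sup by lim inf and proved an exponential large deviation bound, again for unit steps in the plane. To our knowledge this is the best result so far. Comets, Menshikov and Wade \cite{CMW} obtained a limiting speed and direction, in any dimension, for a different walk that remembers only the origin and a bounded number of recent positions. See \cite{P} for a survey of other self-interacting walks.

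It was asked in \cite{ABV} whether the speed stays positive in higher dimensions, and what longer steps would do. Our main result, in Section \ref{speed}, is that the lim inf speed is positive for every $d\ge2$ and every $\rho$ with finite mean. If $\rho$ has an exponential moment, we also get an exponential bound, uniform in the past, for the distance from the whole of an earlier ranch. The proof connects the rancher with the theory of self-contracted curves.

The next two sections return to the plane. Section \ref{explicit} gives a numerical lower bound for the speed that depends on the step distribution only through its mean. Section \ref{width} concerns the width of the path, conjectured in \cite{ABV} to be $n^{3/4+o(1)}$. We use the main result to show that it is at least $n^{3/5-o(1)}$. We do not prove that $\|x_n\|/n$ or the direction of $x_n$ converges; these conjectures of \cite{ABV} remain open, as does the exponent $3/4$.

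\section{Speed in $d$ dimensions}\label{speed}

Let $\F_t=\sigma(x_0,\ldots,x_t)$. We write $\pr_t$ and $\E_t$ for the law and expectation of the walk continued from a given history $x_0,\ldots,x_t$. Constants may depend on $d$ and on the law of $\rho$, but never on $t$ or on the history. Under $\pr_t$, anything determined by the history can be treated as fixed.

\begin{thm}\label{main}
Let $d\ge2$ and $\E\rho<\infty$. There is $s>0$ such that
$$\liminf_{n\to\infty}\|x_n\|/n\ge s\quad\mbox{a.s.}$$
If $\E e^{\theta\rho}<\infty$ for some $\theta>0$, then there are also $c,C>0$ such that for all $t,n\ge0$,
\begin{equation}\label{ld}
\pr_t[\dist(x_{t+n},R_t)\le sn]\le Ce^{-cn}.
\end{equation}
\end{thm}

Both conclusions apply to the original rancher, and to the version with steps uniform in a ball discussed in \cite{CMW}. If $\E\rho=\infty$, then $\limsup\rho_n/n=\infty$, so $\limsup\|x_n\|/n=\infty$. Thus the lim sup statement of \cite{ABV} holds for every $d\ge2$ and every step distribution.

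The starting point is that the drift of the rancher points away from every point of the ranch. If we look only every $m$ steps, the distance to each past position is therefore increasing, up to an error of mean $o(m)$. The length of such a sequence is bounded by a constant times the sum of its displacement and its errors. What remains is to show that $m$ steps cover a distance of order $m$, so that the errors are negligible. We do this by induction on the number of directions in which the drift is not already known to be small.

By scaling, assume from now on that $\E\rho=1$. Define the error
$$\eta(t,m)=\max_{z\in R_t}\big(\|x_t-z\|-\|x_{t+m}-z\|\big)_+ .$$

\begin{proof}[Proof of Theorem \ref{main}]
Given $t$ and $m$, put $y_i=x_{t+im}$ and $\eta_i=\eta(t+im,m)$. Let $\ell_i$ be the total length of the $m$ steps from $y_i$ to $y_{i+1}$. Lemmas \ref{error}, \ref{length} and \ref{induction} below give a sequence $\delta_m\to0$ and constants $\kappa\ge1$ and $A$ such that
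\begin{align}
\E_t\,\eta(t,m)&\le m\delta_m,\label{e1}\\
\sum_{i<N}\|y_{i+1}-y_i\|&\le\kappa\Big(\|y_N-y_0\|+\sum_{i<N}\eta_i\Big),\label{e2}\\
\E_t\|x_{t+m}-x_t\|&\ge m/A-1.\label{e3}
\end{align}
Set $X_i=\kappa^{-1}\|y_{i+1}-y_i\|-2\eta_i$, so that $|X_i|\le2\ell_i$. By \eqref{e1} and \eqref{e3} we can fix $m$ so large that $\E_{t+im}X_i\ge1$ always.

For $z\in R_t$ we have $\|y_0-z\|\le\|y_N-z\|+\sum_{i<N}\eta_i$, and hence $\|y_N-y_0\|\le2\|y_N-z\|+\sum_{i<N}\eta_i$. Inserting this in \eqref{e2} with $N=\lfloor n/m\rfloor$ gives
\begin{equation}\label{sum}
2\dist(x_{t+n},R_t)\ge\sum_{i<N}X_i-2\ell_N.
\end{equation}

The $\ell_i$ are i.i.d.\ and integrable, and $\ell_i$ is independent of $\F_{t+im}$. It follows that
\begin{equation}\label{slln}
\sum_{i<N}(X_i-\E_{t+im}X_i)=o(N)\quad\mbox{a.s.}
\end{equation}
Indeed, for fixed $b$ this holds for $X_i\one\{\ell_i\le b\}$ by the strong law for bounded martingale differences. By the ordinary strong law, the rest contributes at most $4N\E[\ell_0;\ell_0>b]+o(N)$, and we let $b\to\infty$. Since also $\ell_N=o(N)$ a.s., \eqref{sum} with $t=0$ gives $\liminf\|x_n\|/n\ge1/(2m)$.

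If $\rho$ has an exponential moment, then for small $\theta>0$,
$$\E_{t+im}e^{-\theta X_i}\le1-\theta+2\theta^2\E[\ell_0^2e^{2\theta\ell_0}]\le e^{-\theta/2}.$$
So \eqref{sum} gives $\E_t\exp(-2\theta\dist(x_{t+n},R_t))\le Ce^{-\theta n/(2m)}$. Markov's inequality yields \eqref{ld} with $s=1/(8m)$.
\end{proof}

We now prove the three estimates. Write $g_n=\E_nu_{n+1}=\E_n(x_{n+1}-x_n)$ for the drift, and $\sigma$ for the uniform probability measure on the unit sphere. The reflection in part (a) of the next lemma and the run of outward steps in part (c) also appear in \cite[Section 2]{CMW}.

\begin{lemma}\label{drift}
\begin{enumerate}
\item[(a)] $g_n\cdot(x_n-z)\ge0$ for all $z\in R_n$.
\item[(b)] $\E_n\|g_{n+d}\|\ge c_0$ for a constant $c_0>0$.
\item[(c)] For every $r>0$ there is an integer $L$ such that for every unit vector $e$,
$$\pr_n\Big[\max_{0\le j\le L}|e\cdot(x_{n+L}-x_{n+j})|\ge r\Big]\ge3/4.$$
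\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_n$ be the convex cone generated by $R_n-x_n$. The point $x_n$ is never interior to $R_n$, so there is a unit outer normal $\nu$, that is, $u\cdot\nu\le0$ for all $u\in K_n$. Thus the conditional density of $u_{n+1}$ with respect to $\sigma$ is at most $2$ everywhere, and at least $1$ on the hemisphere $\{u\cdot\nu>0\}$. Moreover,
\begin{equation}\label{g}
g_n=-\frac1{1-\sigma(K_n)}\int_{K_n}u\,d\sigma(u).
\end{equation}

(a) Let $v\in K_n$ be a unit vector. If $u\in K_n$ and $u\cdot v<0$, then the reflected vector $u-2(u\cdot v)v$ also lies in $K_n$. Hence $\int_{K_n}u\cdot v\,d\sigma\ge0$, and $g_n\cdot v\le0$.

(b) By \eqref{g}, $\|g_n\|\ge\int_{K_n}|u\cdot\nu|\,d\sigma$. This is bounded away from zero when $\sigma(K_n)$ is. The cone $K_{n+d}$ contains the cone $K'$ generated by $x_{n+i}-x_{n+d}$, $0\le i<d$. If the $d$ directions were independent and uniform, these vectors would a.s.\ be linearly independent. So for some $a>0$ the event $\sigma(K')<a$ would have probability at most $2^{-d-1}$. By the density bound, its $\pr_n$-probability is at most $1/2$.

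(c) As long as the steps satisfy $u\cdot\nu>0$, the vector $\nu$ remains an outer normal at the current position. One of the two sets $\{u\cdot\nu>0,\ \pm u\cdot e\ge1/2\}$ has measure at least $\sigma\{|u\cdot e|\ge1/2\}/4$. Also $\pr[\rho\ge1]>0$. So with probability at least some $p(r)>0$, the next $\lceil4r\rceil$ steps change $e\cdot x$ by at least $2r$. Take $L$ large enough to contain so many of these attempts that one succeeds with probability at least $3/4$. At one end of a successful attempt, $e\cdot x$ differs from $e\cdot x_{n+L}$ by at least $r$.
\end{proof}

\begin{lemma}\label{error}
There is a sequence $\delta_m\to0$ for which \eqref{e1} holds.
\end{lemma}

\begin{proof}
For $z\in R_t$ and $j\ge t$, let $v_j=(x_j-z)/\|x_j-z\|$, with $v_j=0$ if $x_j=z$. Convexity of the norm and Lemma \ref{drift}(a) give
\begin{equation}\label{submart}
\|x_{j+1}-z\|-\|x_j-z\|\ge v_j\cdot(x_{j+1}-x_j-g_j).
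\end{equation}
The right side is a martingale difference; let $M^z$ be its sum over $t\le j<t+m$. Split each step according to whether its length exceeds $m^{1/4}$, and use the second moment for the short steps. This gives
$$\E_t|M^z|\le m^{3/4}+2m\,\E[\rho;\rho>m^{1/4}]=o(m),$$
uniformly in $z$ and in the history.

To handle all $z$ at once, consider the functions
$$f_z(y)=\big(\|x_t-z\|-\|x_t+my-z\|\big)/m,\qquad\|y\|\le2.$$
They are $1$-Lipschitz and vanish at $0$. Given $\ep>0$, the Arzel\`a--Ascoli theorem provides $z_1,\ldots,z_J\in R_t$, with $J$ bounded in terms of $\ep$ and $d$ only, such that each $f_z$, $z\in R_t$, is uniformly within $\ep$ of some $f_{z_i}$. If $\ell$ is the total length of the $m$ steps, then
$$\eta(t,m)\le\ep m+\sum_{i\le J}|M^{z_i}|+\ell\,\one\{\ell>2m\}.$$
The last term has mean $o(m)$, because $\ell/m\to1$ in $L^1$. Since $\ep$ is arbitrary, the lemma follows.
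\end{proof}

The next lemma is deterministic. Without errors it is the length bound for self-contracted curves of Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL}, with time reversed. That bound rests on the mean width method of Manselli and Pucci \cite{MP}. We absorb the errors into an extra coordinate, and then follow this method, using the Carath\'eodory argument of \cite{DDDL,DDD}. After adding the coordinate one could also appeal to the theorem of Stepanov and Teplitskaya \cite{ST} for general norms.

\begin{lemma}\label{length}
Let $y_0,\ldots,y_N\in\R^d$ and $\eta_0,\ldots,\eta_{N-1}\ge0$ satisfy
$$\|y_{j+1}-y_i\|\ge\|y_j-y_i\|-\eta_j,\qquad0\le i\le j<N.$$
Then \eqref{e2} holds with a constant $\kappa\ge1$ depending only on $d$.
\end{lemma}

\begin{proof}
Let $S_k=\sum_{j<k}\eta_j$, $\lambda=2(d+2)$ and $Y_k=(y_k,\lambda S_k)\in\R^{d+1}$. For $i\le j\le k$, write
$$p=y_k-y_i,\quad q=y_k-y_j,\quad P=Y_k-Y_i,\quad Q=Y_k-Y_j,\quad S=S_k-S_j.$$
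The hypothesis gives $\|p-q\|\le\|p\|+S$. Squaring, we get $p\cdot q\ge-\|p\|S-S^2/2$. The last coordinate of $Q$ is $\lambda S$, and that of $P$ is at least as large. Therefore
\begin{equation}\label{angle}
P\cdot Q\ge p\cdot q+\lambda^2S^2\ge-\|p\|S\ge-\|P\|\,\|Q\|/\lambda.
\end{equation}
Also $\|q\|\le2\|p\|+S$, so
\begin{equation}\label{far}
\|Q\|\le2\|p\|+2\lambda S\le3\|P\|.
\end{equation}

Fix $k$ with $Y_k\ne Y_{k-1}$. By \eqref{far}, the unit vectors $v_i=(Y_k-Y_i)/\|Y_k-Y_i\|$, $i<k$, are well defined. Let $v$ be the point of least norm in their convex hull. By Carath\'eodory's theorem it is a convex combination of at most $d+2$ of them. So \eqref{angle} gives
$$\|v\|^2\ge\frac1{d+2}-\frac1\lambda=\frac1\lambda.$$
Minimality gives $v_i\cdot v\ge\|v\|^2$ for all $i$. If $\theta$ is a unit vector within distance $1/(2\sqrt\lambda)$ of $v/\|v\|$, then for all $i<k$,
$$\theta\cdot(Y_k-Y_i)\ge\frac{\|Y_k-Y_i\|}{2\sqrt\lambda}\ge\frac{\|y_k-y_{k-1}\|}{6\sqrt\lambda},$$
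where we used \eqref{far} with $j=k-1$.

Let $W_k$ be the average of $\max_{i\le k}\theta\cdot(Y_i-Y_0)$ over unit vectors $\theta\in\R^{d+1}$. The maximum is nondecreasing in $k$ for every $\theta$, and we have bounded its increase on a cap of fixed size. Thus $W_k-W_{k-1}\ge c(d)\|y_k-y_{k-1}\|$, which is trivially true also when $Y_k=Y_{k-1}$. Sum over $k$, and note that $W_0=0$ and
$$W_N\le\max_i\|Y_i-Y_0\|\le\|y_N-y_0\|+(1+\lambda)S_N.\qedhere$$
\end{proof}

For a linear subspace $U$, let $\pi_U$ be the orthogonal projection onto $U$, and put
$$\Gamma_U(t,n)=\sum_{j=t}^{t+n-1}\|\pi_Ug_j\|.$$
The case $k=0$ of the following lemma is \eqref{e3}.

\begin{lemma}\label{induction}
For each $0\le k\le d$ there is a constant $A_k$ such that for every $k$-dimensional subspace $U$ and all $t,n\ge0$,
\begin{equation}\label{ind}
n\le A_k\big(1+\E_t\|x_{t+n}-x_t\|+\E_t\Gamma_U(t,n)\big).
\end{equation}
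\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k=d$, Lemma \ref{drift}(b) gives $\E_t\Gamma_U(t,n)\ge c_0(n-d)$, which suffices.

Let $k<d$ and write $A=A_{k+1}$. Fix $m\ge4A$ with $\delta_m\le1/(16\kappa A)$, and take $L$ from Lemma \ref{drift}(c) with $r=m^2$. Let $U$ have dimension $k$. Call a time $\tau$ {\em good} if some $z\in R_\tau$ satisfies
$$\|\pi_{U^\perp}(x_\tau-z)\|\ge m^2,\qquad\|x_\tau-z\|\le4L.$$
Each $\tau\ge t+L$ is good with $\pr_t$-probability at least $1/2$. To see this, apply Lemma \ref{drift}(c) at time $\tau-L$ with $e\in U^\perp$, and Markov's inequality to the total length of the last $L$ steps.

Suppose that $\tau$ is good, and let $v$ be the unit vector in the direction of $\pi_{U^\perp}(x_\tau-z)$. For $j\ge\tau$, Lemma \ref{drift}(a) gives
$$0\le g_j\cdot(x_j-z)\le\|\pi_{U^\perp}(x_\tau-z)\|\,g_j\cdot v+4L\|\pi_Ug_j\|+\|x_j-x_\tau\|.$$
This bounds the negative part of $g_j\cdot v$, and so
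$$|g_j\cdot v|\le g_j\cdot v+\frac2{m^2}\big(4L\|\pi_Ug_j\|+\|x_j-x_\tau\|\big).$$
Sum over $\tau\le j<\tau+m$ and take expectations. We have $\E_\tau\sum_jg_j=\E_\tau(x_{\tau+m}-x_\tau)$ and $\E_\tau\sum_j\|x_j-x_\tau\|\le m^2/2$. With $U'=U+\R v$ and $A'=1+8L/m^2$, we get
$$\E_\tau\Gamma_{U'}(\tau,m)\le1+\E_\tau\|x_{\tau+m}-x_\tau\|+A'\,\E_\tau\Gamma_U(\tau,m).$$
Apply the induction hypothesis to $U'$ at time $\tau$. Since $m\ge4A$, at every good time
\begin{equation}\label{good}
\frac m{2A}\le2\,\E_\tau\|x_{\tau+m}-x_\tau\|+A'\,\E_\tau\Gamma_U(\tau,m).
\end{equation}

Now let $N=\lfloor n/m\rfloor$, and sum over $\tau=t+im$, $0\le i<N$. The right side of \eqref{good} is nonnegative at all times, and the expected number of good times in the sum is at least $(N-L)/2$. By Lemmas \ref{error} and \ref{length},
$$\frac{(N-L)m}{4A}\le2\kappa\big(\E_t\|x_{t+n}-x_t\|+m+Nm\delta_m\big)+A'\,\E_t\Gamma_U(t,n).$$
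The term $2\kappa Nm\delta_m$ is at most $Nm/(8A)$ and can be moved to the left. Since $n\le Nm+m$, and $m$, $L$, $A'$ are constants not depending on $U$, this proves \eqref{ind}.
\end{proof}

\section{An explicit bound, $d=2$}\label{explicit}

The constant $s$ in Theorem \ref{main} depends on the step distribution in a way we did not track. In the plane, the mean is all that is needed.

\begin{thm}\label{plane}
If $d=2$ and $\E\rho<\infty$, then
$$\liminf_{n\to\infty}\frac{\|x_n\|}n\ge\frac{6\,\E\rho}{5\pi(4\pi+1)}>\frac{\E\rho}{36}\quad\mbox{a.s.}$$
\end{thm}

For comparison, the simulations in \cite{ABV} suggest the value $0.314$ for unit steps.

The idea is that a rancher at a sharp corner lengthens the fence, while a rancher at a nearly flat part moves away from an earlier ranch. Zerner \cite{Z} similarly combines two distances whose drifts cannot both be small. Here we optimize over the earlier ranch, which gives a single process with uniformly positive drift.

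\begin{proof}
Recall that $\E\rho=1$, and identify $\R^2$ with $\mathbb C$. The perimeter $\per(R)$ is the integral of the support function of $R$ over the unit circle. Set
$$\Phi_n=\max_{t\le n}\big\{2\per(R_t)+\dist(x_n,R_t)\big\}.$$
We claim that for $n\ge1$,
\begin{equation}\label{phi}
\E_n\Phi_{n+1}-\Phi_n\ge\frac6{5\pi}.
\end{equation}
The outer normals at $x_n$ form an arc $\{e^{i\phi}:p\le\phi\le q\}$, and the angle of the next step is uniform on $[p-\pi/2,q+\pi/2]$. Hence
$$g_n=\frac{e^{ip}+e^{iq}}{\pi+q-p}.$$
Let $t$ attain the maximum in $\Phi_n$, and put $r=\dist(x_n,R_t)$.

{\it Case $r=0$.} Then $\Phi_n=2\per(R_n)$, so
$$\Phi_{n+1}-\Phi_n\ge\dist(x_{n+1},R_n)\ge\rho_{n+1}\max_{p\le\phi\le q}u_{n+1}\cdot e^{i\phi}.$$
The conditional mean of the right side is $(2+q-p)/(\pi+q-p)\ge2/\pi$.

{\it Case $r>0$.} Rotate so that the point of $R_t$ nearest to $x_n$ is $x_n-r$. This point lies in $R_n$, so we may take $-\pi/2\le p\le q\le\pi/2$. Keeping the same $t$ at time $n+1$ and using convexity of the distance, we get
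\begin{equation}\label{cos}
\E_n\Phi_{n+1}-\Phi_n\ge\frac{\cos p+\cos q}{\pi+q-p}.
\end{equation}
Let $a=\max(q,0)$, $b=\max(-p,0)$ and $f(\nu)=\min_{y\in R_t}\nu\cdot(x_n-y)$. The function $f$ is concave and positively homogeneous, with $f(1)=r$ and $f(e^{ia}),f(e^{-ib})\ge0$. If $a>0$, it follows that $f(e^{i\phi})\ge r\sin(a-\phi)/\sin a$ on $[0,a]$. The integral of this lower bound is $r\tan(a/2)$, and the same argument applies to $b$. The support function of $R_n$ exceeds that of $R_t$ by at least $f_+$, so
$$r\big(\tan(a/2)+\tan(b/2)\big)\le\per(R_n)-\per(R_t)\le r/2,$$
where the second inequality comes from the choice of $t$. In particular $a+b\le1$ and $a,b\le a_0=2\arctan(1/2)$. Note that $\cos a_0=3/5$ and $\sin a_0=4/5$.

If $p\le0\le q$, use $1-\cos a=\sin a\tan(a/2)\le\frac45\tan(a/2)$, and the same for $b$. This bounds \eqref{cos} below by $8/(5(\pi+1))>6/(5\pi)$. Otherwise, by symmetry, $0\le p\le q\le a_0$, and \eqref{cos} is at least $(\cos p+3/5)/(\pi+a_0-p)$. The function
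$$p\mapsto\cos p+\frac35-\frac6{5\pi}(\pi+a_0-p)$$
is concave on $[0,a_0]$, positive at $0$ and zero at $a_0$. This completes the proof of \eqref{phi}.

Since $|\Phi_{n+1}-\Phi_n|\le4\rho_{n+1}$, the argument for \eqref{slln} gives $\liminf\Phi_n/n\ge6/(5\pi)$. Applied to \eqref{submart} with $z=0$, it also gives $\max_{k\le n}\|x_k\|\le\|x_n\|+o(n)$. Finally, $\Phi_n\le(4\pi+1)\max_{k\le n}\|x_k\|$.
\end{proof}

\section{The width and the exponent $3/5$}\label{width}

In this section $d=2$ and $\rho\equiv1$. As in \cite{ABV}, the width $w_n$ is the largest distance from one of $x_0,\ldots,x_n$ to the line through $0$ and $x_n$.

\begin{thm}\label{wide}
There is $C$ such that for all $n\ge2$ and $W\ge1$,
$$\pr[w_n<W]\le C\,Wn^{-3/5}\log^5n.$$
In particular, $\pr[w_n\ge n^{3/5-\ep}]\to1$ for every $\ep>0$.
\end{thm}

The idea is to bend the path by turning the $k$th step at rate $k$. The rule of the walk is rotation invariant, so bending has a significant cost only when the rancher is at the end of a long edge. This is rare if the ranch is narrow, because such times produce area. A narrow path can therefore be bent cheaply into a wider one, and so cannot be typical. This is an argument of Mermin--Wagner type \cite{MW}. Steps close to the forbidden cone need a correction to keep them legal. The idea of adapting a deformation to hard constraints comes from Richthammer \cite{R}; see also \cite{MiP}.

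\begin{proof}
We may assume that $n$ is large and $W\le M$, where we set
$$M=n^{3/5},\qquad\ep=n^{-1/5},\qquad\zeta=n^{-5}.$$
Let $G$ be the event that $\|x_k-x_j\|\ge s(k-j)$ for all $0\le j<k\le n$ with $k-j\ge\Lambda$. By \eqref{ld}, we can take $\Lambda=C_1\log n\ge1/s$ so that $\pr[G^c]\le n^{-20}$.

\medskip
{\it Coordinates.} Write $u_k=e^{i\beta_k}$ and $\partial_k=\partial/\partial\beta_k$. Let $\Omega$ be the open subset of the $n$-torus on which each $u_{k+1}$, $1\le k<n$, lies outside the closed cone $K_k$. On $\Omega$ the angle $\beta_{k+1}$ ranges over an arc $(\alpha_k^-,\alpha_k^+)$ of length $a_k\in(\pi,2\pi]$. Locally, the endpoints are a maximum and a minimum of smooth branches of $\arg(x_j-x_k)$, $j<k$, so they are locally Lipschitz. The law of the angles has density
$$f=\frac1{2\pi}\prod_{k=1}^{n-1}\frac1{a_k}\quad\mbox{on }\Omega.$$

Almost everywhere, no three points of the path are collinear. Then $\alpha_k^\pm=\arg(x_j-x_k)$ for a locally constant index $j=j^\pm(k)$. Let $L_k^\pm=\|x_k-x_j\|$ be the length of the corresponding edge of $R_k$. We have
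\begin{equation}\label{dalpha}
\partial_i\alpha_k^\pm=\operatorname{Re}\frac{u_i}{x_k-x_j}\ \one\{j<i\le k\}.
\end{equation}
These derivatives sum to $1$, and each is at most $1/L_k^\pm$ in absolute value.

Define the gaps $\gamma_{k+1}^\pm=|\beta_{k+1}-\alpha_k^\pm|$. Given $\F_k$, each is uniform on $(0,a_k)$. Let $\gamma_k=\min(\gamma_k^-,\gamma_k^+)$, with $\gamma_1=\pi$. Then
\begin{equation}\label{gap}
L_k^\pm\ge\dist(x_k,R_{k-1})\ge\sin(\gamma_k\wedge\pi/2)\ge\gamma_k/\pi.
\end{equation}
It follows that $\Omega'=\{\gamma_k\ge\zeta\mbox{ for all }k\}$ is a compact subset of $\Omega$. Put $\psi(t)=\min(1,(t-1)_+)$, and define the cutoff
$$\chi=\prod_{k=2}^n\psi(\gamma_k^-/\zeta)\,\psi(\gamma_k^+/\zeta).$$
It is supported in $\Omega'$, and $\pr[\chi<1]\le2n\zeta$. Extended by zero, $\chi f$ is Lipschitz on the torus.

\medskip
{\it The deformation.} The bending field is $B=\sum_kk\,\partial_k$. It turns the ends of the allowed arc, relative to the next step, at the rates $b_k^\pm=B\alpha_k^\pm-(k+1)$. By \eqref{dalpha}, $|b_k^\pm|\le(k-j)^2/L_k^\pm$.

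Let $E_k\in\F_k$ be the event that $R_k$ has area at most $4nM/s$ and that $k-j\le\Lambda(1+\|x_k-x_j\|)$ for all $j<k$. Define $h_1=0$ and
$$c_k^\pm=b_k^\pm\,\one\{E_k,\ L_k^\pm\ge2\},\qquad h_{k+1}=\sum_\pm c_k^\pm\,(1-\gamma_{k+1}^\pm/\ep)_+ .$$
The corrected field is $V=B+H$, where $H=\sum_kh_k\partial_k$. Note that $|c_k^\pm|\le3\Lambda^2L_k^\pm\one_{E_k}$.

A step with $\gamma_{k+1}^\pm\in(0,\pi)$ adds to the ranch a triangle of area $\frac12L_k^\pm\sin\gamma_{k+1}^\pm$. So the expected gain in area given $\F_k$ is at least $L_k^\pm/(2\pi)$. The total gain at times $k<n$ when $E_k$ holds is at most $4nM/s$ plus the gain in one step, which is $O(n)$. Hence $\sum_k\E[L_k^\pm;E_k]\le CnM$, and so
\begin{equation}\label{hbound}
\sum_k\E|h_k|\le C\ep\Lambda^2nM=C\Lambda^2n^{7/5},\qquad\sum_k\E(c_k^\pm)^2\le C\Lambda^4n^2M.
\end{equation}

The mismatch left after the correction is
$$r_k^\pm=V\alpha_k^\pm-(k+1)-c_k^\pm=b_k^\pm-c_k^\pm+H\alpha_k^\pm.$$
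Let $\bar r_k=(|r_k^-|+|r_k^+|)\one\{E_k,\ \gamma_k\ge\zeta\}$, which is $\F_k$-measurable. We claim that
\begin{equation}\label{rbound}
\sum_k\E\bar r_k\le Cn^{7/5}\log^5n.
\end{equation}
On $E_k$ we have $1/L_k^\pm\le\Lambda(1+1/L_k^\pm)/(k-j)$, so \eqref{dalpha} gives
$$|r_k^\pm|\le\frac{9\Lambda^2}{L_k^\pm}+\Lambda\Big(1+\frac1{L_k^\pm}\Big)\sum_{i\le k}\frac{|h_i|}{k-i+1}.$$
By \eqref{gap}, $\E_{k-1}[\one\{\gamma_k\ge\zeta\}/L_k^\pm]\le C\log n$. This handles the first term, and the terms with $i<k$, where $h_i$ is $\F_{k-1}$-measurable.

For the term $i=k$ we check that $h_k\ne0$ forces both $L_k^-\ge1$ and $L_k^+\ge1$. If $h_k\ne0$, then after an isometry $x_{k-1}=0$, the ranch $R_{k-1}$ lies in the lower half-plane and has an edge $[0,L]$ with $L\ge2$, and $x_k=e^{i\gamma}$ with $0<\gamma<\ep$. Each edge of $R_k$ at $x_k$ meets the real axis. It cannot do so in $(0,L)$, since its line would then separate $0$ from $L$. All other real points are at distance at least $1$ from $x_k$, as required. Altogether,
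$$\sum_k\E\bar r_k\le C\log^3n\,\Big(n+\sum_i\E|h_i|\Big),$$
and \eqref{rbound} follows from \eqref{hbound}.

\medskip
{\it Integration by parts.} The cross product
$$x_k\times x_n=\sum_{i\le k<j\le n}\sin(\beta_j-\beta_i)$$
has all partial derivatives bounded by $n$. Let $m=\lfloor n/2\rfloor$, and put
$$Y=x_m\times x_n,\qquad T=\max_{k\le n}|x_k\times x_n|=\|x_n\|\,w_n.$$
With $\varphi(t)=\max(-1,\min(1,t))$, our test function is
$$F=\varphi\Big(\frac Y{nW}\Big)\Psi,\qquad\mbox{where}\quad\Psi=1-\psi\Big(\frac T{nM}\Big).$$
It is Lipschitz, and $|F|\le1$. On $G\cap\{\Psi>0\}$ we have $w_n\le2M/s$. The ranch then lies in a rectangle of area $4nM/s$, so every $E_k$ holds.

The $k$th component $V_k=k+h_k$ of $V$ is bounded, and is Lipschitz in $\beta_k$ on the allowed arc when the other angles are fixed. Hence $\int\partial_k(V_kF\chi f)=0$; no regularity of $V_k$ in the other angles is needed. Sum over $k$, and use $Va_k=c_k^+-c_k^-+r_k^+-r_k^-$. This gives
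\begin{equation}\label{parts}
\E[\chi\,VF]=-\E[F\,V\chi]-\E\Big[F\chi\sum_{k=1}^{n-1}\Big(D_{k+1}-\frac{r_k^+-r_k^-}{a_k}\Big)\Big],
\end{equation}
where $D_{k+1}=\partial_{k+1}h_{k+1}-(c_k^+-c_k^-)/a_k$.

Since $h_{k+1}$ takes the values $c_k^\pm$ at the ends of the arc, the $D_{k+1}$ are martingale differences. Their conditional variances are at most $\ep^{-1}\sum_\pm(c_k^\pm)^2$. By \eqref{hbound},
$$\E\Big|\sum_kD_{k+1}\Big|\le C\big(\Lambda^4n^2M/\ep\big)^{1/2}=C\Lambda^2n^{7/5}.$$
If $\gamma_{k+1}^\pm\le2\zeta$, then
$$|V\gamma_{k+1}^\pm|=|h_{k+1}-c_k^\pm-r_k^\pm|\le2\zeta|c_k^\pm|/\ep+|r_k^\pm|\le1+|r_k^\pm|.$$
So on $G\cap\{\Psi>0\}$,
$$|V\chi|\le\sum_{k,\pm}\zeta^{-1}\one\{\gamma_{k+1}^\pm\le2\zeta\}\,(1+\bar r_k).$$
Conditioning on $\F_k$ shows that the right side has mean at most $C\sum_k(1+\E\bar r_k)$. On the same event, $\chi|r_k^+-r_k^-|\le\bar r_k$. The event $G^c$ contributes $O(1)$ to these two terms, since on $\Omega'$ we always have $|r_k^\pm|\le Cn^8$ and $|V\chi|\le Cn^{14}$ by \eqref{dalpha} and \eqref{gap}. Thus \eqref{rbound} and \eqref{parts} give
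\begin{equation}\label{upper}
\E[\chi\,VF]\le Cn^{7/5}\log^5n.
\end{equation}

\medskip
{\it Bending moves the midpoint.} Almost everywhere,
$$\Big|VF-\Psi\,\one\{|Y|<nW\}\frac{BY}{nW}\Big|\le\frac{n^2}M+2\sum_k|h_k|,$$
and the right side has mean at most $C\Lambda^2n^{7/5}$. Writing $j-i$ as the number of $l$ with $i\le l<j$, we find
$$BY=\sum_{i\le m<j\le n}(j-i)\,u_i\cdot u_j=\sum_{l=1}^{n-1}x_{l\wedge m}\cdot(x_n-x_{l\vee m}).$$
We claim that $BY\ge cn^3$ on $G\cap\{\Psi>0\}$. Let $\xi_l=x_l\cdot x_n/\|x_n\|$. For $l\ge3M/s^2$ we have $|\xi_l|\ge sl-w_n>1$. Since $\xi_n>0$ and $\xi_l$ changes by at most $1$ in a step, all these $\xi_l$ are positive. The same argument, started at $l=0$, applies to $\xi_n-\xi_l$. So for all $l$,
$$\xi_l\ge sl-CM,\qquad\xi_n-\xi_l\ge s(n-l)-CM.$$
The transverse coordinates are at most $2M/s$ in absolute value. Hence
$$BY\ge s^2\sum_{l=1}^{n-1}(l\wedge m)\big(n-(l\vee m)\big)-Cn^2M\ge cn^3.$$

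If $w_n<W$, then $|Y|\le T<nW$ and $\Psi=1$. On $G^c$ we use $|BY|\le n^3$. Together with \eqref{upper}, these estimates give
$$\frac{cn^2}W\,\pr[w_n<W,\ \chi=1,\ G]\le Cn^{7/5}\log^5n.$$
Since $\pr[\chi<1]+\pr[G^c]\le3n^{-4}$, the theorem follows.
\end{proof}

\section{Questions}

\begin{ques}
Does $x_n/n$ converge a.s.\ in every dimension when $\E\rho<\infty$? By Theorem \ref{main}, a limit would be nonzero.
\end{ques}

\begin{ques}
For $d\ge3$, can the lower bound on the lim inf speed be taken of the form $s_d\,\E\rho$, as in Theorem \ref{plane}? How does the best $s_d$ depend on $d$?
\end{ques}

\begin{ques}
If $\E\rho=\infty$, does $\|x_n\|/n\to\infty$ a.s.?
\end{ques}

\begin{ques}
In the proof of Theorem \ref{wide} the bending field is corrected only once. How close to $3/4$ can repeated corrections bring the exponent? In the other direction, is $w_n=o(n)$?
\end{ques}

\end{document}
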